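\documentclass[12pt,a4paper]{article}
\usepackage[margin=20mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Observation}[Theorem]{Observation}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Internal partitions and bisections in bounded-degree graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every sufficiently large graph of maximum degree at most 6 has an internal partition. In particular, only finitely many 5-regular graphs have none, which settles the smallest open case of a conjecture of DeVos. The proof is a local algorithm that needs no assumption on the girth. It bisects every large 3-, 4- and 5-regular graph on $n$ vertices with at most $0.1393n$, $0.3252n$ and $0.4829n$ edges, respectively. The first two constants replace the constants $1/6$ and $2/5$ of Monien and Preis. The same method lowers the bound of Fomin and H{\o}ie on the pathwidth of cubic graphs from $(1/6+o(1))n$ to $0.1404n$. We build on Cs\'oka's idea of postponing the decision at a vertex until it can be made optimally~\cite{csoka}.
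\end{abstract}

\section{Introduction}

Many questions in graph theory ask for a division of a graph into two parts with few edges between them. The requirement can be local, as in an internal partition, or global, as in a minimum bisection. Local algorithms give good bisections of random regular graphs and of regular graphs of large girth, but their analysis relies on the neighborhoods being trees. We analyze one for which short cycles can only help, so its bounds hold for all large graphs of bounded degree. All graphs in this paper are finite and simple, and $n$ denotes the number of vertices.

An \emph{internal partition}, also called a friendly or satisfactory partition, divides the vertices into two nonempty classes so that each vertex has at least half of its neighbors in its own class. DeVos~\cite{devos} posed the conjecture that, for every $d$, all but finitely many $d$-regular graphs have one. In 2002, Shafique and Dutton~\cite{shafique} had proved this for $d=3$ and $d=4$. In 2006, Bazgan, Tuza and Vanderpooten~\cite{bazgan} treated all graphs of maximum degree at most 4. In 2016, Ban and Linial~\cite{ban} proved the case $d=6$. Theorems of Diwan~\cite{diwan} and of Ma and Yang~\cite{ma} give internal partitions in regular graphs of degree at least 3 with girth at least 5, or just without 4-cycles. Thus short cycles are the whole difficulty.

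In 2024, B\"arnkopf, Nagy and Paulovics~\cite{barnkopf} studied the missing case $d=5$ and solved it for Abelian Cayley graphs. They noted that a bisection with about $n/2$ edges would be enough, while the known bound was slightly larger even for random 5-regular graphs. We prove the conjecture for $d=5$. In fact, we need only that the maximum degree is at most 6 (Theorem~\ref{internal}). The conjecture remains open for $d\ge7$.

\smallskip

The \emph{size} of a 2-coloring of the vertices is the number of edges between the two colors. The \emph{bisection width} is the smallest size of a coloring whose classes differ by at most one vertex. In 1992, Kostochka and Melnikov~\cite{kostochka} proved the bound $n/4+o(n)$ for cubic graphs. Monien and Preis~\cite{monien} improved it to $n/6+o(n)$, and they obtained $2n/5+o(n)$ for 4-regular graphs. In 2006, Fomin and H{\o}ie~\cite{fomin} deduced that graphs of maximum degree 3 have pathwidth at most $n/6+o(n)$, a bound on which many exponential-time algorithms rest. These are the best bounds we know of that hold for all graphs of these degrees.

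More is known when there are few short cycles. For random regular graphs, D\'{\i}az, Do, Serna and Wormald~\cite{ddsw} obtained $n/3+o(n)$ for $d=4$, and D\'{\i}az, Serna and Wormald~\cite{dsw} obtained $0.5028n$ for $d=5$. In 2017, Lyons~\cite{lyons} colored the vertices by the sign of a Gaussian wave function, the process studied by Cs\'oka, Gerencs\'er, Harangi and Vir\'ag~\cite{cghv}. For large girth, this gives the constant $\frac{d}{2\pi}\arccos\frac{2\sqrt{d-1}}{d}$, which is about $0.1623$ for $d=3$ and $0.5121$ for $d=5$. In 2023, Lichev and Mitsche~\cite{lichev} added local corrections to this coloring and reached $0.139822n$ for random cubic graphs. They also proved the lower bound $0.103295n$. Our constants $0.1393$, $0.3252$ and $0.4829$ (Theorem~\ref{bisection}) are smaller than all of these upper bounds, and they hold for every large regular graph of the given degree. For the pathwidth we get $0.1404n$ (Theorem~\ref{pathwidth}).

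\smallskip

The algorithms of Cs\'oka~\cite{csoka} for independent sets and maximum cuts leave a vertex undecided, by contracting it or by coloring it white, if its best value can be read off later from its neighbors. We do this with \emph{every} vertex. In effect, we subdivide all edges, color only the new vertices, and keep the original vertices white until the end. The new vertices get the signs of a Gaussian field, as in~\cite{lyons}. Improving a Gaussian rounding by local moves is itself an older idea~\cite{fkl,lichev}. What matters here is that the cost of a postponed decision is a submodular function of the surrounding colors. Because of this, a Gaussian comparison inequality carries the whole gain from the tree to an arbitrary graph. No computer calculation is needed.

\section{Results on the bisection width}

We identify the colors red and green with $+1$ and $-1$. For $x\in\{\pm1\}^d$, let $m(x)=\min(j,d-j)$, where $j$ is the number of red coordinates. For $d\ge2$, let $Z=(Z_1,\dots,Z_d)$ be a centered Gaussian vector with unit variances in which any two coordinates have covariance
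\[
\rho_d=\frac{1}{\sqrt{d-1}}+\frac{d-2}{2(d-1)} .
\]
Put $b_d=\E\, m(\sgn Z)$, and $b_0=b_1=0$. Since $\rho_2=1$, we also have $b_2=0$. In the Appendix we show that
\begin{equation}\label{values}
b_3<0.14036,\qquad b_4<0.32517,\qquad b_5<0.48285,\qquad b_d<\frac d4-\frac{\sqrt{d-1}}{\pi}\quad(d\ge2).
\end{equation}
We first prove a weighted statement for arbitrary degrees, and then improve it for cubic graphs.

\begin{Theorem}\label{general}
For every $\Delta$ and $\eps>0$, the following holds if $n$ is large enough. Let $G=(V,E)$ have $n$ vertices and maximum degree at most $\Delta$, and let $w\colon V\to[0,2]$ be a weight function. Then $G$ has a 2-coloring of size at most $\sum_{v\in V}b_{\deg(v)}+\eps n$ in which the weight of each color class is within $\eps n$ of $w(V)/2$.
\end{Theorem}

The following observation lets us postpone the decisions at the vertices.

\begin{Observation}\label{postpone}
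Suppose that the edges of $G$ are colored red and green, and let $m_v$ be the value of $m$ on the colors of the edges at $v$. Give each vertex the majority color of its edges, breaking ties arbitrarily. This vertex coloring has size at most $\sum_v m_v$.
\end{Observation}

\begin{proof}
An edge whose endpoints have different colors disagrees with one of them, and exactly $m_v$ edges at $v$ disagree with $v$.
\end{proof}

Now we construct the edge coloring. Fix a large integer $R$ and put $\delta=2/R$. An \emph{arc} is an edge with a direction. Consider the random walk on the arcs that moves from $uv$ to a uniformly random arc $vx$ with $x\ne u$, or to $vu$ if $\deg(v)=1$. Let $P^k_a$ be its distribution after $k$ steps from the arc $a$. For an arc $a$ and an edge $e=\{u,v\}$, define the following measures on the set of arcs:
\[
\mu^r_a=\frac1R\sum_{k=0}^{r-1}P^k_a,\qquad \nu_e=\frac{\mu^R_{uv}+\mu^R_{vu}}2 .
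\]
The total mass of $\mu_a^r$ is $r/R$, so $\nu_e$ is a probability measure. Dropping the last or the first term of the sum gives the pointwise inequalities
\begin{equation}\label{step}
\mu^r_{uv}\ge\mu^{r-1}_{uv},\qquad
\mu^r_{uv}\ge\frac1{\deg(v)-1}\sum_{x\sim v,\ x\ne u}\mu^{r-1}_{vx}\quad\text{if }\deg(v)\ge2 .
\end{equation}
Take independent standard Gaussian variables $\xi_a$ on the arcs, and let
\[
Y_e=\sum_a\sqrt{\nu_e(a)}\;\xi_a .
\]
Each $Y_e$ is a standard Gaussian variable. The algorithm gives the edge $e$ the color $\sgn Y_e$ and then applies Observation~\ref{postpone}, breaking ties by independent fair coins.

If $G$ has short cycles, then walks that start in different directions can meet. Thanks to the square roots, this only increases the covariances. This is the familiar concavity of the Hellinger affinity.

\begin{Observation}\label{affinity}
Let $\lambda_1,\dots,\lambda_k$ be nonnegative measures on the arcs, each of total mass $1-\delta$. If $\nu_e\ge\sum_ip_i\lambda_i$ and $\nu_f\ge\sum_iq_i\lambda_i$ with $p_i,q_i\ge0$, then
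\[
\Cov(Y_e,Y_f)\ge(1-\delta)\sum_i\sqrt{p_iq_i}.
\]
\end{Observation}

\begin{proof}
By the Cauchy--Schwarz inequality, $\sqrt{\nu_e(a)\nu_f(a)}\ge\sum_i\sqrt{p_iq_i}\,\lambda_i(a)$. Sum this over $a$.
\end{proof}

A function $h$ is \emph{submodular} if $h(x\vee y)+h(x\wedge y)\le h(x)+h(y)$, where $\vee$ and $\wedge$ are the coordinatewise maximum and minimum. The function $m$ is submodular, because it is a concave function of the number of red coordinates. For such functions, larger covariances mean a smaller expectation. This is a known form of Slepian's inequality~\cite{muller}, and we include the proof of the version we need.

\begin{Observation}\label{compare}
Let $h\colon\{\pm1\}^k\to[0,k]$ be submodular. Let $Y$ and $Z$ be centered Gaussian vectors in $\mathbb R^k$ with unit variances, and suppose that $\Cov(Y_i,Y_j)\ge(1-\delta)\Cov(Z_i,Z_j)$ for all $i\ne j$. Then
\[
\E\,h(\sgn Y)\le\E\,h(\sgn Z)+k^2\sqrt\delta .
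\]
\end{Observation}

\begin{proof}
We use the classical formula for two jointly Gaussian standard variables $X,X'$ with covariance $\cos\theta$, where $0\le\theta\le\pi$:
\begin{equation}\label{angle}
\mathbb P(t\text{ lies between }X\text{ and }X')=\frac1\pi\int_0^\theta\exp\Big(-\frac{t^2}{1+\cos\varphi}\Big)\,d\varphi\le\frac\theta\pi ,
\end{equation}
with equality for $t=0$.

Let $Z'=\sqrt{1-\delta}\,Z+\sqrt\delta\,N$, where $N$ is a standard Gaussian vector and $Y,Z,N$ are taken to be independent. By \eqref{angle}, the signs of $Z_i$ and $Z_i'$ differ with probability $\frac1\pi\arcsin\sqrt\delta\le\sqrt\delta$. So it is enough to prove $\E\,h(\sgn Y)\le\E\,h(\sgn Z')$.

The function $y\mapsto h(\sgn y)$, with $\sgn0=1$, is bounded and submodular on $\mathbb R^k$. Its convolution $F$ with a centered Gaussian density is also submodular, and it is smooth with bounded derivatives. Hence $\partial_i\partial_jF\le0$ for $i\ne j$. Put $W_\tau=\sqrt\tau\,Y+\sqrt{1-\tau}\,Z'$. The coordinates of $Y$ and $Z'$ all have variance 1, so Gaussian integration by parts gives
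\[
\frac{d}{d\tau}\E F(W_\tau)=\sum_{i<j}\big(\Cov(Y_i,Y_j)-\Cov(Z'_i,Z'_j)\big)\,\E\,\partial_i\partial_jF(W_\tau)\le0 .
\]
Thus $\E F(Y)\le\E F(Z')$. Let the variance of the smoothing tend to 0. Almost surely no coordinate of $Y$ or $Z'$ is 0, so dominated convergence finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Let $v$ have degree $d\ge2$ and edges $e_i=\{v,x_i\}$, and put $\lambda_i=\mu^{R-2}_{vx_i}$. By \eqref{step},
\[
\nu_{e_i}\ge\frac12\lambda_i+\frac1{2(d-1)}\sum_{j\ne i}\lambda_j .
\]
Observation~\ref{affinity} gives, for $i\ne j$,
\begin{equation}\label{cov}
\Cov(Y_{e_i},Y_{e_j})\ge(1-\delta)\bigg(2\sqrt{\frac1{4(d-1)}}+\frac{d-2}{2(d-1)}\bigg)=(1-\delta)\rho_d .
\end{equation}
By Observation~\ref{compare}, $\E\,m_v\le b_d+\Delta^2\sqrt\delta$. If $\deg(v)\le1$, then $m_v=0$. We choose $R$ so that $\Delta^2\sqrt\delta\le\eps/2$. The algorithm is symmetric in the two colors, so each vertex is red with probability $1/2$.

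Both $m_v$ and the color of $v$ depend only on the random variables within distance $R+2$ of $v$. Therefore, each of $\sum_vm_v$ and the weight of the red class is a sum of $n$ bounded terms, in which any term is independent of all but a bounded number of the others. The variances of these sums are $O(n)$, with a constant depending only on $\Delta$ and $R$. By Chebyshev's inequality, both sums are within $\eps n/2$ of their expectations with probability $1-O(1/n)$. On this event, Observation~\ref{postpone} gives the required coloring.
\end{proof}

For cubic graphs, we gain a little more by also postponing the colors of some edges.

\begin{Theorem}\label{bisection}
Fix $d\ge3$. If $n$ is large enough, then every $d$-regular graph on $n$ vertices has bisection width at most $\big(\frac d4-\frac{\sqrt{d-1}}\pi\big)n$. For $d=3$, $4$ and $5$, it has bisection width at most $0.1393n$, $0.3252n$ and $0.4829n$, respectively.
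\end{Theorem}

\begin{proof}
Apply Theorem~\ref{general} with $w\equiv1$, and recolor at most $\eps n$ vertices to balance the classes. This gives a bisection of size at most $(b_d+(d+1)\eps)n$. By \eqref{values}, only the constant $0.1393$ remains to be proved.

Let $G$ be cubic. By Vizing's theorem, it has a matching $M$ with at least $3n/8$ edges. We color the edges outside $M$ by $\sgn Y_e$, as before. Then we give each $e=\{u,v\}\in M$ the color that minimizes $m_u+m_v$, again breaking ties by fair coins. So $u$ and $v$ act as one contracted vertex. Let $e_1,e_2$ be the other edges at $u$, and $e_3,e_4$ the other edges at $v$. If their colors are $x_1,\dots,x_4$, then the cost of the contracted vertex is
\[
h(x)=\min_{\sigma=\pm1}\big(m(x_1,x_2,\sigma)+m(x_3,x_4,\sigma)\big).
\]
This function is submodular: if $\sigma$ and $\sigma'$ are optimal for $x$ and $x'$, use $\sigma\vee\sigma'$ for $x\vee x'$ and $\sigma\wedge\sigma'$ for $x\wedge x'$.

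Let $a_i$ be the edge $e_i$ directed away from $e$, and let $\lambda_i=\mu_{a_i}^{R-2}$. Using \eqref{step} twice, we get $\nu_{e_i}\ge\sum_jp_{ij}\lambda_j$, where
\[
(p_{ij})=\frac18\begin{pmatrix}4&2&1&1\\2&4&1&1\\1&1&4&2\\1&1&2&4\end{pmatrix}.
\]
Put $Z_i=\sum_j\sqrt{p_{ij}}\,N_j$, where $N_1,\dots,N_4$ are independent standard Gaussian variables. Observations~\ref{affinity} and~\ref{compare} give $\E(m_u+m_v)\le\E\,h(\sgn Z)+16\sqrt\delta$. In the Appendix we show that
\begin{equation}\label{pair}
\E\,h(\sgn Z)\le2b_3-0.00287 .
\end{equation}
A vertex not covered by $M$ still has $\E\,m_v\le b_3+9\sqrt\delta$. Hence, if $R$ is large enough,
\[
\E\sum_vm_v\le\Big(0.14036-\frac38\cdot0.00287+9\sqrt\delta\Big)n<0.13929n .
\]
The modified algorithm is still local and symmetric in the colors. Chebyshev's inequality, Observation~\ref{postpone} and the balancing step therefore apply as before.
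\end{proof}

\section{Results on internal partitions}

The inequality $b_5<1/2$ is what we need for the main result.

\begin{Theorem}\label{internal}
There is an $n_0$ such that every graph with at least $n_0$ vertices and maximum degree at most 6 has an internal partition. In particular, all but finitely many 5-regular graphs have an internal partition.
\end{Theorem}

Let $w(v)=1$ if $\deg(v)$ is odd, and $w(v)=2$ if it is even. The next observation is a weighted form of the known connection between small cuts and internal partitions~\cite{ban,barnkopf}.

\begin{Observation}\label{descent}
If the size of a 2-coloring is smaller than the weight of each of its two classes, then the graph has an internal partition.
\end{Observation}

\begin{proof}
As long as some vertex $v$ has more neighbors of the other color than of its own, recolor $v$. The size decreases by a positive integer of the same parity as $\deg(v)$, hence by at least $w(v)$. So the process stops, and the total weight of the vertices that were ever recolored is at most the initial size. Therefore, each initial class contains a vertex that was never recolored. Both final classes are nonempty, and they form an internal partition.
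\end{proof}

\begin{proof}[Proof of Theorem~\ref{internal}]
By \eqref{values}, the numbers $b_1,b_3,b_5$ are less than $0.483$, and the numbers $b_0,b_2,b_4,b_6$ are less than $\frac32-\frac{\sqrt5}\pi<0.79$. Thus
\[
b_{\deg(v)}\le\frac{w(v)}2-0.017\qquad\text{for every vertex }v.
\]
Apply Theorem~\ref{general} with $\Delta=6$ and $\eps=0.008$. We get a coloring of size at most $w(V)/2-0.009n$ in which both classes have weight at least $w(V)/2-0.008n$. Now use Observation~\ref{descent}.
\end{proof}

The value of $n_0$ given by this proof is computable but very large, and we do not determine the exceptional graphs.

\section{Results on the pathwidth}

A \emph{path decomposition} is a sequence of vertex sets, called bags, such that every edge lies in a bag and the bags containing any given vertex form a nonempty interval. The \emph{pathwidth} is the smallest possible size of the largest bag, minus 1. We use the same variables $Y_e$, but now we compare them with a moving threshold.

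\begin{Theorem}\label{pathwidth}
If $n$ is large enough, then every graph with $n$ vertices and maximum degree at most 3 has pathwidth at most $0.1404n$.
\end{Theorem}

\begin{proof}
For $S\subseteq E$, let $\beta(S)$ be the number of vertices incident both to $S$ and to $E\setminus S$. Let $S_t=\{e:Y_e\le t\}$. If a vertex of degree 3 is counted in $\beta(S_t)$, then $t$ separates exactly two of its three pairs of edges. By \eqref{angle} and \eqref{cov}, this has probability at most $\frac3{2\pi}\arccos((1-\delta)\rho_3)$. As $R\to\infty$, this bound tends to $\frac3{2\pi}\arccos\rho_3$, which equals $b_3$ (see the Appendix). A vertex of degree 2 is counted with probability at most $\frac1\pi\arccos(1-\delta)$, and vertices of smaller degree are never counted. Given $\eps>0$, we can therefore fix $R$ so that $\E\,\beta(S_t)\le(b_3+\eps)n$ for all $t$.

Choose $-\infty=t_0<t_1<\dots<t_K=\infty$, depending only on $\eps$, so that each interval between consecutive points has standard Gaussian measure at most $\eps$. We have $|E|\le3n/2$. By Chebyshev's inequality, as in the proof of Theorem~\ref{general}, with probability $1-O(1/n)$ we have
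\[
\beta(S_{t_j})\le(b_3+2\eps)n\quad\text{and}\quad|S_{t_j}\setminus S_{t_{j-1}}|\le2\eps n\qquad\text{for all }1\le j\le K.
\]
Fix such an outcome, and list the edges as $e_1,e_2,\dots$ in nondecreasing order of $Y_e$. Every initial segment $S$ of this list differs from some $S_{t_j}$ in at most $2\eps n$ edges, so $\beta(S)\le(b_3+6\eps)n$.

Let the $i$th bag consist of the vertices that are incident to an edge of index at most $i$ and to an edge of index at least $i$. It has at most $\beta(\{e_1,\dots,e_i\})+2$ elements. Together with a separate bag for each isolated vertex, these bags form a path decomposition. Since $b_3<0.14036$, the theorem follows for small $\eps$.
\end{proof}

\section*{Appendix}

It remains to verify the inequalities \eqref{values} and \eqref{pair}. They concern fixed Gaussian vectors and do not involve the graph.

\subsection*{The constants $b_d$}

Let $d\ge3$, and put $s_d=\frac12\big(1-\frac1{\sqrt{d-1}}\big)$ and $\alpha_d=\arcsin s_d$. Then $\rho_d=1-2s_d^2=\cos2\alpha_d$. Write $Z_i=\sqrt{\rho_d}\,X+\sqrt{1-\rho_d}\,N_i$ with independent standard Gaussian variables $X,N_1,\dots,N_d$. Given $X$, the signs of the $Z_i$ are independent. Each is positive with probability $p=\Phi(x)$, where $x=X\sqrt{\rho_d/(1-\rho_d)}$ and $\Phi$ is the standard normal distribution function. With $u=p(1-p)$, the conditional expectation of $m(\sgn Z)$ for $d=3$, $4$ and $5$ is
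\[
3u,\qquad 4u(1-2u)+12u^2=4(u+u^2),\qquad 5u(1-3u)+20u^2=5(u+u^2),
\]
respectively. By \eqref{angle}, $\E\,u=\mathbb P(Z_1>0>Z_2)=\alpha_d/\pi$.

The number $1-4u=(2p-1)^2$ is the standard Gaussian measure of the square $[-|x|,|x|]^2$. The inscribed disc has measure $1-e^{-x^2/2}$. Hence $u\le\frac14e^{-x^2/2}$, and
\[
\E\,u^2\le\frac1{16}\,\E\,e^{-x^2}=\frac1{16}\sqrt{\frac{1-\rho_d}{1+\rho_d}}=\frac{\tan\alpha_d}{16}.
\]
Consequently,
\[
b_3=\frac{3\alpha_3}\pi=\frac3{2\pi}\arccos\rho_3,\qquad
b_d\le d\Big(\frac{\alpha_d}\pi+\frac{\tan\alpha_d}{16}\Big)\quad\text{for }d=4,5 .
\]
The Taylor series gives $\arcsin s\le s+\frac{s^3}6+\frac{3s^5}{40(1-s^2)}$, and we obtain the following strict upper bounds.

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$d$ & $\alpha_d$ & $\tan\alpha_d$ & $b_d$\\
\hline\hline
3 & $0.146976$ & not needed & $0.14036$\\
\hline
4 & $0.212932$ & $0.21621$ & $0.32517$\\
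\hline
5 & $0.252683$ & $0.25820$ & $0.48285$\\
\hline
\end{tabular}
\end{center}

For any $d\ge2$, the value $m(\sgn Z)$ is at most the number of coordinates whose sign differs from that of $\sum_jZ_j$. Put $\kappa=2\sqrt{d-1}/d$. The correlation of $Z_i$ with this sum is
\[
\sqrt{\frac{1+(d-1)\rho_d}d}=\sqrt{\frac{1+\kappa}2}=\cos\Big(\frac12\arccos\kappa\Big).
\]
By \eqref{angle}, $b_d\le\frac d{2\pi}\arccos\kappa<\frac d{2\pi}\big(\frac\pi2-\kappa\big)=\frac d4-\frac{\sqrt{d-1}}\pi$. This completes the proof of \eqref{values}.

\subsection*{The gain at a contracted edge}

Let $Z_1,\dots,Z_4$ be as in the proof of Theorem~\ref{bisection}, and write $\rho=\rho_3$ and $s=s_3$. The variables
\[
Z_0=\frac{N_1+N_2+N_3+N_4}2,\quad T=\frac{N_1+N_2-N_3-N_4}2,\quad H=\frac{N_1-N_2}{\sqrt2},\quad H'=\frac{N_3-N_4}{\sqrt2}
\]
are independent standard Gaussian variables, and
\[
Z_{1,2}=\rho Z_0+\frac T4\pm sH,\qquad Z_{3,4}=\rho Z_0-\frac T4\pm sH' .
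\]
Within each of the triples $(Z_0,Z_1,Z_2)$ and $(Z_0,Z_3,Z_4)$, any two variables have covariance $\rho$. So the choice $\sigma=\sgn Z_0$ in the definition of $h$ has expected cost $2b_3$. If at least three of $Z_1,\dots,Z_4$ have the sign opposite to $Z_0$, then the other choice of $\sigma$ is cheaper by at least 1. It is enough to show that this event has probability at least $0.00287$.

Put $z=-\rho Z_0$ and $y=T/4$, and consider the event
\[
0<z<\min\big(y-s|H|,\ s|H'|-y\big).
\]
On this event, $Z_0<0<T$, and $Z_1$, $Z_2$ and $\max(Z_3,Z_4)$ are positive. Exchanging the two endpoints of the edge, the two colors, or both gives three more such events of the same probability. The four events are disjoint, because the signs of $Z_0$ and $T$ distinguish them.

Given $H$ and $H'$, the displayed event says that $(y,z)$ lies in a triangle of area $\frac14s^2(|H'|-|H|)_+^2$. In this triangle we have $y,z>0$ and $y+z<s|H'|$, so the density of $(y,z)$ satisfies
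\[
\frac2{\pi\rho}\exp\Big(-8y^2-\frac{z^2}{2\rho^2}\Big)\ge\frac2{\pi\rho}\,e^{-8(y+z)^2}\ge\frac2{\pi\rho}\,e^{-8s^2(H^2+H'^2)} .
\]
The total probability of the four events is therefore at least
\[
\frac{2s^2}{\pi\rho}\;\E\Big[(|H'|-|H|)_+^2\,e^{-8s^2(H^2+H'^2)}\Big]
=\frac{2s^2}{\pi\rho}\cdot\frac{1-2/\pi}{(1+16s^2)^2}.
\]
Here we rescaled $H$ and $H'$ by $\sqrt{1+16s^2}$ and used $\E(|H'|-|H|)_+^2=\operatorname{Var}|H|=1-2/\pi$. With $s^2=(3-2\sqrt2)/8$ and $\rho=(1+2\sqrt2)/4$, the right-hand side is $0.002873\ldots$, which proves \eqref{pair}.

\end{document}
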